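\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\D}{\partial}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\uE}{\underline{E}}
\newcommand{\uU}{\underline{U}}
\newcommand{\Lb}{\overline{L}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\title{A Short Proof of Instability in Zakharov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \cite{CM}, T.~Colin and G.~M\'etivier showed that the periodic Zakharov system with
transverse dispersion only is ill-posed near every nonzero constant field: perturbations
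which tend to zero in $H^s$ become unbounded in $L^2$, in times which tend to zero.
We give a short proof of this theorem. The solutions are power series in one growing
plane wave, and an elementary inequality bounds the radius of convergence from below,
uniformly in the frequency. No estimate for the Cauchy problem is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A laser beam which crosses a plasma displaces the ions, and the resulting variations of
density refract the beam. In the paraxial approximation, the complex envelope $E$ of the
field and the real variation $n$ of the density satisfy
\begin{equation}
\label{zak}
\left\{ \begin{aligned}
& i(\D_t + \D_z) E + \Delta_x E = nE, \\
& (\D_t^2 - \Delta_x) n = \Delta_x |E|^2 .
\end{aligned} \right.
\end{equation}
The beam travels along the $z$ axis, and dispersion acts only in the transverse
variables $x = (x_1,x_2)$. The Cauchy data are the values of $E$, $n$ and $\D_t n$ at $t=0$.

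For fields which decay at infinity, local well-posedness is due to Linares, Ponce and
Saut \cite{LPS}; see \cite{BL, Ka, HKKS} for later results. Colin and M\'etivier
\cite{CM} found that periodic fields behave very differently, and M\'etivier \cite{Me}
obtained a similar instability for a boundary value problem.

\bigbreak

As in \cite{CM}, fix any $Z>0$, let $(z,x)$ vary in the torus
$\TT = \RR/2\pi Z\ZZ \times (\RR/2\pi\ZZ)^2$, and perturb the stationary solution
\[
\uU = (\uE, 0), \qquad \uE \in \CC\setminus\{0\}.
\]

\begin{theo}
\label{mainth}
There is $c>0$ such that, for every large integer $k$, the system $\eqref{zak}$ has a
solution $U_k = \uU + (e_k,n_k)$ in $C^\infty([0,T_k]\times\TT)$, with $n_k$ real and
\begin{eqnarray}
\label{small}
&& \| e_k(0),\, n_k(0),\, \D_t n_k(0) \|_{H^s(\TT)} \ \to\ 0 \quad \text{for every } s, \\
&& T_k = k^{-1/4} \ \to\ 0, \\
\label{large}
&& \| n_k(T_k) \|_{L^2(\TT)} \ \ge\ c \sqrt k \ \to\ \infty .
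\end{eqnarray}
\end{theo}

These solutions belong to $C^1([0,T_k];H^s(\TT))$ for all $s$, so the statement contains
the main theorem of \cite{CM} (Theorem~1.1 there). It is slightly stronger: one family
serves for all $s$, and the lower bound $k^{1/4}$ found in \cite{CM} becomes $k^{1/2}$.

To our knowledge, the only earlier proof is that of \cite{CM}. It solves the Cauchy
problem with the data of a growing solution of the linearized system. This requires the
asymptotics of the eigenvectors of a $4\times4$ matrix close to a Jordan block, separate
Duhamel estimates for the harmonics $0$, $\pm1$ and the others, and three weighted norms
to close the iteration. We avoid these steps by not prescribing the data. We construct a
solution which leaves $\uU$ at $t=-\infty$, as a series of exponentials. Each linear
equation is then solved by dividing by its symbol, and one inequality
(Lemma~\ref{ineq}) handles all the harmonics at once.

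The unstable frequencies (Lemma~\ref{root}) are those of \cite{CM}. Series of exponentials
and their majorants go back to Lyapunov \cite{Ly}; see also \cite{CFL}. For partial
differential equations, Grenier \cite{Gr} used truncated expansions in an unstable mode,
and Grenier and Nguyen \cite{GN} summed the whole series. Our expansion has the same form
as that of Bian \cite{Bi}, whose theorem concerns first order systems with finite spectral
abscissa and gives a deviation of fixed small size. Ill-posedness was deduced from exact
solutions on stable or unstable manifolds, often in Wiener algebras, in \cite{DR, CO, AO}.
The new point here is that, once $n$ is divided by the growth rate, the series for
\eqref{zak} obeys bounds independent of the frequency. This is what produces
\eqref{large}. No result of the papers just cited is assumed below.

\section{The mechanism of the instability}

Set $A = |\uE|$ and
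\[
L = i(\D_t+\D_z)+\Delta_x, \qquad \Lb = -i(\D_t+\D_z)+\Delta_x, \qquad
\Box = \D_t^2-\Delta_x .
\]
On a plane wave $e^{i(\tau t+\zeta z+\xi x_1)}$, with $\zeta,\xi$ real and $\tau$ complex,
these operators act as multiplication by
\begin{equation}
\label{symb}
-\xi^2-(\tau+\zeta), \qquad -\xi^2+(\tau+\zeta), \qquad \xi^2-\tau^2
\end{equation}
respectively. With $E = \uE(1+v)$, the linearization of \eqref{zak} at $\uU$ is
$Lv = n$, $\Box n = A^2\Delta_x(v+\overline v)$. Since $\Lb \overline v = n$, it implies
$\Box L \Lb n = 2A^2\Delta_x^2 n$, whence the \emph{dispersion relation}
\begin{equation}
\label{disp}
(\xi^2-\tau^2)\big(\xi^4-(\tau+\zeta)^2\big) = 2A^2\xi^4 .
\end{equation}
For a positive integer $k$, let $m$ be the largest element of $Z^{-1}\ZZ$ such that
$m \le k^2+k$. Then $e^{i(kx_1-mz)}$ is a function on $\TT$.

\begin{lem}
\label{root}
For $k$ large and $(\zeta,\xi) = (-m,k)$, the equation $\eqref{disp}$ has a root
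$\tau = \omega - i\sigma$, with $\omega$ and $\sigma$ real, such that
$\omega\sim k$ and $\sigma \sim A\sqrt{k/2}$ as $k\to\infty$.
\end{lem}

\begin{proof}
Write $m = k^2+k-d$, where $0\le d<1/Z$, and $\tau = k+\mu\sqrt k$. After division by
$-k^4$, the equation becomes
\[
\mu\,\big(\mu+dk^{-1/2}\big)\big(2+\mu k^{-1/2}\big)\big(2-dk^{-2}-\mu k^{-3/2}\big)
+2A^2 = 0 .
\]
This polynomial in $\mu$ converges to $4\mu^2+2A^2$, uniformly on compact sets. By
Rouch\'e's theorem it has a root which tends to $-iA/\sqrt2$.
\end{proof}

The other harmonics are controlled by the next inequality.

\begin{lem}
\label{ineq}
For $a\in\RR$ and $\lambda\in\CC$, one has $|a^2-\lambda^2| \ge 2|a|\,|\im\lambda|$.
\end{lem}

\begin{proof}
The left side is the modulus of
$(a-\lambda)(a+\overline\lambda) = a^2-|\lambda|^2-2ia\,\im\lambda$.
\end{proof}

\begin{rem}
\textup{Applied to both factors of \eqref{disp}, Lemma~\ref{ineq} shows that every root
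satisfies $|\im\tau|\le A\sqrt{|\xi|/2}$, whatever $\zeta$ is. Thus the $p$-th harmonic
of the wave in Lemma~\ref{root} has a free growth rate of at most about
$\sigma\sqrt{|p|}$. A product of $j\ge2$ copies of this wave or its conjugate contains
only harmonics $|p|\le j$, and it grows at the larger rate $j\sigma$. So the nonlinear
terms never resonate with the linearized system. Proposition~\ref{lin} below is the
quantitative form of this observation.}
\end{rem}

\section{Scheme of the proof}

By Lemma~\ref{root}, there is $k_0$ such that
\begin{equation}
\label{kappa}
\sigma>0 \quad\text{and}\quad \frac{A^2k}{2\sigma^2}\le\frac32 \qquad \text{for } k\ge k_0 .
\end{equation}
We assume $k\ge k_0$ from now on, and all constants are independent of $k$. Put
\[
E = \uE(1+v), \qquad n = \sigma N .
\]
In these unknowns, \eqref{zak} is
\begin{equation}
\label{scaled}
Lv = \sigma(N+Nv), \qquad \sigma\Box N = A^2\Delta_x\big(2\re v+|v|^2\big).
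\end{equation}

Let $\theta = kx_1-mz+\omega t$. For $j\ge1$, let $\EE_j$ be the finite dimensional space
of functions on $\RR\times\TT$ of the form
\[
u = e^{j\sigma t}\sum_{|p|\le j}\hat u_p\, e^{ip\theta},
\qquad\text{with norm}\quad \|u\| = \sum_{|p|\le j}|\hat u_p| .
\]
Complex conjugation is an isometry of $\EE_j$. If $u\in\EE_j$ and $u'\in\EE_l$, then
$uu'\in\EE_{j+l}$ and $\|uu'\|\le\|u\|\,\|u'\|$.

We seek $v$ and $N$ as series whose $j$-th terms lie in $\EE_j$. Each term solves a
linear system
\begin{equation}
\label{linsys}
Lv = \sigma(N+f), \qquad \sigma\Box N = A^2\Delta_x\big(2\re v+g\big).
\end{equation}

\begin{prop}
\label{lin}
{\rm i)} Let $N_1 = e^{\sigma t}\cos\theta$, so that $\|N_1\|=1$. There is $v_1\in\EE_1$
with $\|v_1\|\le1$ such that $(v_1,N_1)$ solves $\eqref{linsys}$ with $f=g=0$.

{\rm ii)} Let $j\ge2$ and $f,g\in\EE_j$, with $g$ real. Then $\eqref{linsys}$ has a
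solution $(v,N)\in\EE_j\times\EE_j$, with $N$ real, such that
\[
\max\big(\|v\|,\|N\|\big)\le 6\big(\|f\|+\|g\|\big).
\]
\end{prop}

This is proved in Section~4. Starting from $(v_1,N_1)$, we define $(v_j,N_j)$ for $j\ge2$
by induction, applying ii) to
\begin{equation}
\label{fg}
f_j = \sum_{l=1}^{j-1}N_l\,v_{j-l}, \qquad g_j = \sum_{l=1}^{j-1}v_l\,\overline{v_{j-l}} .
\end{equation}
Both belong to $\EE_j$, and the change of index $l\mapsto j-l$ shows that $g_j$ is real.

\begin{cor}
\label{coef}
For all $j\ge1$, \ $a_j := \max\big(\|v_j\|,\|N_j\|\big)\le 48^{\,j-1}$.
\end{cor}

\begin{proof}
We have $a_1=1$ and $a_j\le 12\sum_{l=1}^{j-1}a_l\,a_{j-l}$ for $j\ge2$. Let $r=1/48$ and
$X_J=\sum_{j\le J}a_jr^j$. Then $X_1=r$ and $X_{J+1}\le r+12X_J^2$. Since
$r+12(2r)^2=2r$, induction gives $X_J\le2r$ for all $J$. Hence $a_jr^j\le r$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{mainth}$]
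Let $\rho=1/144$, \ $T_k=k^{-1/4}$, \ $\delta=\rho\, e^{-\sigma T_k}$, and
\begin{equation}
\label{series}
v=\sum_{j\ge1}\delta^jv_j, \qquad N=\sum_{j\ge1}\delta^jN_j .
\end{equation}

{\bf a)} A function $u\in\EE_j$ satisfies $|u|\le e^{j\sigma t}\|u\|$ pointwise. Since
$\sigma$, $\omega$ and $m$ are $O(k^2)$, each first order partial derivative in $(t,z,x)$
maps $\EE_j$ to itself with norm at most $Cjk^2$. For $t\le T_k$ we have
$48\,\delta e^{\sigma t}\le 48\rho=1/3$. Corollary~\ref{coef} therefore gives, for every
multi-index $\alpha$,
\begin{equation}
\label{deriv}
\sum_{j\ge1}\delta^j\big(|\D^\alpha v_j|+|\D^\alpha N_j|\big)
\le 2\,\delta e^{\sigma t}\sum_{j\ge1}(Cjk^2)^{|\alpha|}\,3^{1-j}
= C_\alpha\, k^{2|\alpha|}\,\delta e^{\sigma t}.
\end{equation}
So the series \eqref{series} and all their derivatives converge normally on
$(-\infty,T_k]\times\TT$. By \eqref{fg}, $\sum_{j\ge2}\delta^jf_j=Nv$ and
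$\sum_{j\ge2}\delta^jg_j=|v|^2$. Summing the equations \eqref{linsys} with weights
$\delta^j$, we find that $(v,N)$ solves \eqref{scaled}. Thus
\[
(e_k,n_k)=(\uE\, v,\ \sigma N)
\]
defines a smooth solution $\uU+(e_k,n_k)$ of \eqref{zak}, with $n_k$ real.

\medbreak
{\bf b)} For an integer $s\ge0$, the estimate \eqref{deriv} at $t=0$ bounds the norm in
\eqref{small} by $C_s\,k^{2s+3}e^{-\sigma T_k}$. This tends to zero, because
$\sigma T_k\sim Ak^{1/4}/\sqrt2$.

\medbreak
{\bf c)} At $t=T_k$, the first term of $N$ is $\rho\cos\theta$, and
\[
|N-\rho\cos\theta|\le\sum_{j\ge2}48^{\,j-1}\rho^j=\rho/2 .
\]
The mean of $\cos^2\theta$ over $\TT$ is $1/2$. Hence
\[
\|n_k(T_k)\|_{L^2(\TT)}\ \ge\ \sigma\rho\Big(\frac1{\sqrt2}-\frac12\Big)
(\mathrm{meas}\,\TT)^{1/2},
\]
and \eqref{large} follows since $\sigma\sim A\sqrt{k/2}$.
\end{proof}

\begin{rem}
\textup{The value of $T_k$ matters only in step b). For a given integer $s\ge0$, one may
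take instead $T_k=(2s+4)\,\sigma^{-1}\ln k$, which is the time scale $k^{-1/2}\ln k$ of
\cite{CM}.}
\end{rem}

\section{The linear equations}

\begin{proof}[Proof of Proposition~$\ref{lin}$]
The basis vector $e^{j\sigma t+ip\theta}$ of $\EE_j$ is the plane wave with frequencies
\[
\tau=p\omega-ij\sigma, \qquad \zeta=-pm, \qquad \xi=pk .
\]
Since $\im\tau=\im(\tau+\zeta)=-j\sigma\ne0$, none of the symbols \eqref{symb} vanishes.
We can thus define on $\EE_j$ the diagonal operators
\[
S=\sigma L^{-1}, \qquad R=\sigma\big(L^{-1}+\Lb^{\,-1}\big), \qquad
W=\sigma^{-1}A^2\,\Box^{-1}\Delta_x .
\]
Their eigenvalues are
\[
S_p=\frac{-\sigma}{\xi^2+\tau+\zeta}, \qquad
R_p=\frac{-2\sigma\xi^2}{\xi^4-(\tau+\zeta)^2}, \qquad
W_p=\frac{-A^2\xi^2}{\sigma(\xi^2-\tau^2)} .
\]
The denominator of $S_p$ has imaginary part $-j\sigma$, so $|S_p|\le1/j$. Next,
$R_0=W_0=0$. For $p\ne0$, Lemma~\ref{ineq} with $(a,\lambda)=(\xi^2,\tau+\zeta)$ gives
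$|R_p|\le1/j$, and with $(a,\lambda)=(\xi,\tau)$ it gives
$|W_p|\le A^2k|p|/(2j\sigma^2)$. Using $|p|\le j$ and \eqref{kappa}, we obtain the
operator norms on $\EE_j$
\begin{equation}
\label{norms}
\|S\|\le\frac1j, \qquad \|R\|\le\frac1j, \qquad \|W\|\le\frac32 .
\end{equation}

Because $\overline{Lu}=\Lb\,\overline u$, we have $2\re SN=RN$ for real $N$. Both $R$ and
$W$ commute with complex conjugation. For $v,N\in\EE_j$ with $N$ real, the system
\eqref{linsys} is therefore equivalent to
\begin{equation}
\label{red}
v=S(N+f), \qquad N-WRN=W\big(2\re Sf+g\big).
\end{equation}

\medbreak
i) For $j=p=1$, the dispersion relation \eqref{disp} holds by Lemma~\ref{root}, and it
says precisely that $W_1R_1=1$. So $WR$ fixes $e^{\sigma t+i\theta}$, and also its real
part $N_1$. Take $v_1=SN_1$; then $\|v_1\|\le1$ by \eqref{norms}.

\medbreak
ii) For $j\ge2$, \eqref{norms} gives $\|WR\|\le3/4$. The Neumann series then solves the
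second equation of \eqref{red}, with $N$ real and
\[
\|N\|\le 4\cdot\frac32\,\big(2\|Sf\|+\|g\|\big)\le 6\big(\|f\|+\|g\|\big).
\]
Finally $v=S(N+f)$ satisfies $\|v\|\le\frac12\big(\|N\|+\|f\|\big)\le 6\big(\|f\|+\|g\|\big)$.
\end{proof}

\begin{thebibliography}{HKKS}

\bibitem[AO]{AO} D.~Albritton, W.~J.~Ogden, \emph{Remarks on the complex Euler equations},
Commun. Pure Appl. Anal., doi:10.3934/cpaa.2023110; arXiv:2310.03120.

\bibitem[BL]{BL} V.~Barros, F.~Linares, \emph{A remark on the well-posedness of a
degenerated Zakharov system}, arXiv:1312.2126.

\bibitem[Bi]{Bi} D.~Bian, \emph{From linear to nonlinear instabilities with application to
plasma columns}, arXiv:2606.15824.

\bibitem[CFL]{CFL} X.~Cabr\'e, E.~Fontich, R.~de la Llave, \emph{The parameterization method
for invariant manifolds III: overview and applications}, J. Differential Equations 218
(2005), 444--515.

\bibitem[CO]{CO} R.~Caflisch, O.~Orellana, \emph{Singular solutions and ill-posedness for the
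evolution of vortex sheets}, SIAM J. Math. Anal. 20 (1989), 293--307.

\bibitem[CM]{CM} T.~Colin, G.~M\'etivier, \emph{Instabilities in Zakharov equations for laser
propagation in a plasma}, in Phase Space Analysis of Partial Differential Equations,
Progr. Nonlinear Differential Equations Appl. 69, Birkh\"auser, 2006, 63--81;
arXiv:math/0611461.

\bibitem[DR]{DR} J.~Duchon, R.~Robert, \emph{Global vortex sheet solutions of Euler equations
in the plane}, J. Differential Equations 73 (1988), 215--224.

\bibitem[Gr]{Gr} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl
equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem[GN]{GN} E.~Grenier, T.~T.~Nguyen, \emph{$L^\infty$ instability of Prandtl layers},
Ann. PDE 5 (2019); arXiv:1803.11024.

\bibitem[HKKS]{HKKS} S.~Herr, I.~Kato, S.~Kinoshita, M.~Spitz, \emph{Local well-posedness of a
system describing laser-plasma interactions}, arXiv:2105.00679.

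\bibitem[Ka]{Ka} I.~Kato, \emph{Local well-posedness of the Cauchy problem for the degenerate
Zakharov system}, arXiv:2103.05340.

\bibitem[LPS]{LPS} F.~Linares, G.~Ponce, J.-C.~Saut, \emph{On a degenerate Zakharov system},
Bull. Braz. Math. Soc. 36 (2005), 1--23.

\bibitem[Ly]{Ly} A.~M.~Lyapunov, \emph{The General Problem of the Stability of Motion},
Kharkov, 1892; English translation, Taylor \& Francis, 1992.

\bibitem[Me]{Me} G.~M\'etivier, \emph{Space propagation of instabilities in Zakharov
equations}, arXiv:math/0703500.

\end{thebibliography}

\end{document}
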